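# Exactness of the Typical Medium Dynamical Cluster Approximation in the Large Cluster Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The typical medium dynamical cluster approximation (TMDCA) describes Anderson localization with a periodic cluster of side $L$ embedded in a self-consistent typical medium. It is designed to become exact as $L\to\infty$, but the evidence for this has been numerical. The difficulty is that the medium broadens the cluster levels only by an amount of order $L^{-2}$, so an electron can diffuse around the cluster before it escapes. We prove exactness for the single-band Anderson model in dimensions $d\ge2$, when the site energy is a bounded random variable plus a Lorentzian one of arbitrarily small width. The published algorithm is used unchanged, at real frequency and with no added broadening. Where the exact typical density of states is positive, the TMDCA has a causal solution whose order parameter converges to it. Where it vanishes, the order parameter of every causal solution tends to zero. The main step is a theorem valid at every disorder strength: a cluster damped at the scale $L^{-2}$ reproduces, as $L\to\infty$, the local Green's function of the infinite lattice.

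**Keywords:** Anderson localization, typical medium, quantum cluster methods, Thouless energy, Lloyd model.

## I. Introduction

Disorder can turn a metal into an insulator while the average density of states remains smooth. An effective medium theory of this transition therefore needs another order parameter. Typical medium theories use the geometric average of the local density of states, called the typical density of states (TDOS) [1]. The TMDCA [2–4] combines this choice with the coarse-graining of the dynamical cluster approximation. Its usefulness depends on whether its errors disappear as the cluster grows. The purpose of this article is to prove that they do, for disorder with a Lorentzian component.

The article is organized as follows. Sec. II reviews earlier work. Sec. III defines the model and the algorithm and states the results. Sec. IV expresses the TDOS through a scattering matrix. Sec. V treats a cluster in a given weak medium, and Sec. VI applies the outcome to the self-consistency loop. Sec. VII contains the conclusions and the limitations of the proof.

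## II. Background: the large cluster limit

### A. Typical medium theories

The single-site theory of Dobrosavljević, Pastor and Nikolić [1] captures localization, but predicts a transition in every dimension. Ekuma *et al.* [2] introduced the TMDCA. Zhang *et al.* [3] gave a version without a Hilbert transform, which is the favored "Ansatz 2" in the review of Terletska *et al.* [4].

That review requires a cluster theory to become exact for large clusters without self-averaging (its property 9). It supports this property by comparisons with transfer matrix data, and by noting that a cluster equal to the whole lattice is a finite size simulation. Later studies of the cluster size dependence are also numerical [5,6]. Closed expressions are known for the single-site theory on the Bethe lattice with Lorentzian disorder [7].

### B. Finite systems with weak damping

The analogy with a finite size simulation does not settle the question, because an isolated finite cluster has zero TDOS at any fixed real frequency. The limit depends on how fast the damping $\Gamma$ vanishes as the cluster grows. The Combes–Thomas bound [8] makes the boundary irrelevant when $\Gamma$ is well above $1/L$. The TMDCA supplies only $\Gamma\sim L^{-2}$, the scale of the Thouless energy.

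Yang and Yin [9] control the Green's function at much smaller damping in $d\ge3$, for disorder that tends to zero as a power of $L$. For box disorder, OpenAI reports extended states at weak disorder in $d\ge3$ [10] and pure point spectrum in $d=2$ [11]. Here we need a comparison between the cluster and the lattice at fixed, arbitrary disorder, including the critical region.

Our tools are Lloyd's treatment of Lorentzian disorder [12] and the equivalence between a random reflection phase and a single-channel Büttiker probe [13,14]. The closing formula (7) and the one-site inequality behind Lemma 2 appear in Ref. [11]. A related interpolation for the Lloyd model is studied by Sabot [15].

## III. Typical medium dynamical cluster approximation

### A. The model

On $\mathbb Z^d$, $d\ge2$, let $H=H_0+V$, where $H_0$ has dispersion $\varepsilon(k)=-2t\sum_j\cos k_j$ and
$$V_x=v_x+\xi_x .$$
All these variables are independent. The $v_x$ have any common bounded distribution, such as a box or a binary one. The $\xi_x$ have density $\gamma/[\pi(\xi^2+\gamma^2)]$, with any $\gamma>0$. Brackets $\langle\cdot\rangle$ denote averages.

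By Fatou's and Fubini's theorems, for almost every real $\omega$ the limit
$$G^\infty_{00}=\lim_{\eta\downarrow0}(\omega+i\eta-H)^{-1}_{00}$$
exists and is finite almost surely. We fix any such $\omega$. The exact local and typical densities of states are
$$\rho^\infty=-\pi^{-1}\operatorname{Im}G^\infty_{00},\qquad \rho_{\rm typ}=\exp\langle\ln\rho^\infty\rangle ,$$
with $e^{-\infty}=0$.

The exact average Green's function is $\langle(\omega+i\gamma-H_0-v)^{-1}\rangle$ [12]. Its Fourier transform $g(k)$ is continuous, with $|g|\le1/\gamma$ and $-\operatorname{Im}g\ge c$. We write $\bar\rho>0$ for the average density of states. Throughout, $c$ and $C$ are positive constants independent of $L$, and $L$ is large.

### B. The self-consistency loop

The cluster is a periodic cube $\mathbb T$ of $N_c=L^d$ sites around the origin, carrying the same site energies as the lattice. Its Hamiltonian is $H_L$. We call a self energy *causal* if $\operatorname{Im}\Sigma(K)<0$ at all cluster momenta $K$, and we always take $\Sigma(K)=\Sigma(-K)$. With Ansatz 2 of Ref. [4], one iteration consists of four steps.

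1. Average $[\omega-\varepsilon(k)-\Sigma(K)]^{-1}$ over the cube of side $2\pi/L$ centered at $K$, obtaining $\bar G(K)$.
2. Define the medium $B$ by $\omega-\varepsilon(K)-B(K)=\bar G(K)^{-1}+\Sigma(K)$. For causal $\Sigma$, the Cauchy–Schwarz inequality gives $\Gamma(K):=-\operatorname{Im}B(K)>0$.
3. Form $G=(\omega-H_L-B)^{-1}$, $\rho_x=-\pi^{-1}\operatorname{Im}G_{xx}$ and $\rho_{\rm av}=N_c^{-1}\sum_x\rho_x$. Set
$$\rho^c_{\rm typ}=\exp\langle\ln\rho_0\rangle,\qquad G_{\rm typ}(K)=\rho^c_{\rm typ}\Big\langle\frac{G(K,K)}{\rho_{\rm av}}\Big\rangle .\tag{1}$$
4. Return $\Sigma_{\rm new}(K)=\omega-\varepsilon(K)-B(K)-G_{\rm typ}(K)^{-1}$.

### C. Statement of the results

Let $\mathcal K_a$ be the set of self energies with $|\Sigma(K)|\le1/a$ and $\operatorname{Im}\Sigma(K)\le-a$ for all $K$.

**Theorem 1 (exactness of the TMDCA).**

(a) For every sequence of causal self energies, $\limsup_{L\to\infty}\rho^c_{\rm typ}\le\rho_{\rm typ}$. Thus $\rho^c_{\rm typ}\to0$ whenever $\rho_{\rm typ}=0$, which is always the case for $d=2$.

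(b) Suppose $\rho_{\rm typ}>0$, and fix any sufficiently small $a>0$. For all large $L$, the loop maps $\mathcal K_a$ into itself and has a fixed point there. Uniformly over inputs $\Sigma\in\mathcal K_a$,
$$\rho^c_{\rm typ}\to\rho_{\rm typ},\qquad \max_K\Big|G_{\rm typ}(K)-\frac{\rho_{\rm typ}}{\bar\rho}\,g(K)\Big|\to0 .\tag{2}$$
In particular, Eq. (2) holds for every fixed point in $\mathcal K_a$ and at every step of an iteration started there.

Part (b) rests on the following theorem, which does not refer to any Ansatz.

**Theorem 2 (convergence at the Thouless scale).** Let $B(K)=B(-K)$ be any sequence of media such that, for a fixed $b$,
$$|B(K)|\le\frac b{L^2},\qquad \Gamma(K)\ge\frac1{bL^2}\Big(\sum_j\sin^2K_j+\frac1{L^2}\Big).\tag{3}$$
Then $G_{00}\to G^\infty_{00}$ in probability, and $\rho^c_{\rm typ}\to\rho_{\rm typ}$.

The uniform broadening $B=-i\theta/L^2$ is included for every fixed $\theta>0$.

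## IV. Open sites and the scattering matrix

### A. A few identities

We call a site *open* when its $\xi_x$ is replaced by $-i\gamma$, and *closed* otherwise. For a set $A$ of open sites, let $P_A$ be the projection on $A$ and $G_A$ the Green's function. Define
$$S_A=1-2i\gamma P_AG_AP_A\quad\text{on }\ell^2(A).$$
We allow $B=0$. The inverse $G_A$ exists almost surely, since the relevant determinant is a nonzero polynomial in the closed $\xi_x$. It is symmetric and obeys the Ward identity
$$-\operatorname{Im}G_A=G_A^\dagger(\gamma P_A+\Gamma)G_A=G_A(\gamma P_A+\Gamma)G_A^\dagger .\tag{4}$$
Hence $1-S_A^\dagger S_A=4\gamma P_AG_A^\dagger\Gamma G_AP_A$. It follows that $S_A$ is unitary if $B=0$, that $\|S_A\|<1$ if $\Gamma>0$, and that $\|P_AG_AP_A\|\le1/\gamma$.

For $z\in A$ and $\psi=G_A\delta_z$, the escape probability from $z$ is
$$T_z:=1-|(S_A)_{zz}|^2=4\gamma^2\|P_{A\setminus z}\psi\|^2+4\gamma\,\psi^\dagger\Gamma\psi .\tag{5}$$
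At a closed site, $(G_A)_{xx}=(\sigma-\xi_x)^{-1}$ with $\operatorname{Im}\sigma\ge0$ and $\sigma$ independent of $\xi_x$. Averaging over $\xi_x$, or using the norm bound if $x$ is open, gives
$$\langle-\operatorname{Im}(G_A)_{xx}\rangle\le1/\gamma .\tag{6}$$

Closing a site $z$ is a rank-one change. With $S=S_A$, it gives
$$G_{A\setminus z}=G_A-2i\gamma\tau\,G_AP_zG_A,\qquad (S_{A\setminus z})_{xy}=S_{xy}+\tau S_{xz}S_{zy},\tag{7}$$
$$\tau=\frac{w_z}{1-w_zS_{zz}},\qquad w_z=\frac{\xi_z+i\gamma}{\xi_z-i\gamma}.$$
The phases $w_z$ are independent and uniform on the unit circle. If $T_z>0$, averaging over $w_z$ gives
$$\langle\tau\rangle=0,\quad\langle\tau\bar w_z\rangle=1,\quad\langle|\tau|^2\rangle=1/T_z,\qquad\text{and always }|\tau|\le2/T_z .\tag{8}$$
If $T_z=0$, then $S_{xz}=0$ for $x\ne z$, and the remaining entries do not change.

Thus *opening sites is the same as averaging over their $\xi$'s*. This holds for the entries of $S$, and also for all of $G$ when $\Gamma>0$.

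Let $s$ be the amplitude $S_{00}$ when only the origin is open, and put $T=1-|s|^2$. Closing the origin yields
$$G_{00}=\frac{(1-s)(1-w_0)}{2i\gamma(1-w_0s)},\qquad \rho_0=\frac{T}{4\pi\gamma}\,\frac{|1-w_0|^2}{|1-w_0s|^2}.\tag{9}$$
The logarithm of the last fraction has mean zero. Therefore
$$\rho^c_{\rm typ}=(4\pi\gamma)^{-1}\exp\langle\ln T\rangle .\tag{10}$$

### B. The infinite lattice

On $\mathbb Z^d$ we take $B=0$ and open sets $A$ with finite complement. The block of $\omega-H$ on $A$ is then boundedly invertible, and its finite Schur complement is almost surely invertible. So $G_A$ is bounded, and the identities above hold.

Let $s^\infty$ be the limit as $\eta\downarrow0$ of $S_{00}$ at $\omega+i\eta$ with only the origin open, and put $T^\infty=1-|s^\infty|^2$. The limit exists by our choice of $\omega$. Equations (9) and (10) also relate $s^\infty$ to $G^\infty_{00}$ and $\rho_{\rm typ}$. For $0\in A$,
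$$(S_A)_{00}=\langle s^\infty\mid v,\ (\xi_x)_{x\notin A}\rangle .\tag{11}$$
Indeed, the corresponding identity holds in finite boxes at $\eta>0$. The box resolvents converge strongly and all amplitudes are bounded by one, so we may remove the box and then let $\eta\downarrow0$.

Let $Q_R=\{|x|_\infty\le R\}$, and let $s_R$ be the amplitude (11) for $A=\{0\}\cup Q_R^c$. Martingale convergence gives
$$\alpha_R:=\langle|s^\infty-s_R|^2\rangle\to0 .$$

The first lemma shows that a wave leaving the origin puts little weight on any single distant open site. Fourth-power sums also control fluctuations in Refs. [10,16].

**Lemma 1.** If $A\cap Q_R=\{0\}$, then
$$\Big\langle\sum_{z\in A\setminus0}|(S_A)_{z0}|^4\Big\rangle\le\big\langle|s^\infty-(S_A)_{00}|^2\big\rangle\le\alpha_R .$$

*Proof.* The second inequality holds because $(S_A)_{00}$ conditions on more variables than $s_R$. Given those variables, the $w_z$ with $z\in A\setminus0$ are orthonormal and have mean zero. By Eqs. (7), (8) and (11), the coefficient of $w_z$ in $s^\infty$ is $(S_A)_{z0}^2$. Bessel's inequality gives the first bound. ∎

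### C. A diffusive bound

**Lemma 2.** Let $B=0$, on the cluster or on the lattice. For real, finitely supported $f$,
$$\Big\langle\sum_{x,y\in A}|(S_A)_{xy}|^2(f_x-f_y)^2\Big\rangle\le C\sum_{|x-y|=1}(f_x-f_y)^2 .$$

*Proof.* When all sites are open, the sum on the left is the squared Hilbert–Schmidt norm of $[S,f]=-2i\gamma G[H_0,f]G$. The bound then follows from $\|G\|\le1/\gamma$.

Now close one site $z$. Put $p_x=|S_{xz}|^2$ for $x\ne z$, so that $\sum_xp_x=T_z$. The terms containing $z$ disappear, and their sum is $2\sum_xp_x(f_x-f_z)^2$. By Eqs. (7) and (8), the other terms increase on average by
$$T_z^{-1}\sum_{x,y}p_xp_y(f_x-f_y)^2\le2\sum_xp_x(f_x-f_z)^2 .$$
If $T_z=0$, nothing changes. Hence the mean never increases. ∎

For $d=2$, take $A=\{0\}\cup Q_R^c$ and let $f$ fall logarithmically from one at the origin to zero outside $Q_R$. Then $\langle1-|s_R|^2\rangle\le C/\ln R$. So $T^\infty=0$ and $\rho_{\rm typ}=0$, as one expects from Ref. [11].

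## V. A cluster damped at the Thouless scale

We prove Theorem 2 by opening a dilute set of sites, which we call probes. They are dense enough to absorb most of a wave before it crosses the cluster, and so dilute that none lies near the origin. We then show that closing them again hardly changes the amplitude at the origin.

### A. Comparison with the infinite lattice

Fix $1\le\lambda\le L^2$. Put each cluster site in a set $\Pi$ independently with probability $p=\lambda/L^2$, and let $\Pi_0=\Pi\cup\{0\}$.

Let $\ell=\lfloor L/10\rfloor$, choose $y$ uniformly in $Q_\ell$, and set
$$\Lambda=y+Q_{2\ell},\qquad F=\Lambda\setminus\Pi_0,\qquad A=\mathbb Z^d\setminus F .$$
Note that $Q_\ell\subset\Lambda\subset Q_{3\ell}$. Let $0\le\chi\le1$ equal one on $Q_{3\ell+1}$, vanish outside $Q_{4\ell}$, and have gradient at most $C/L$. Averages now include $\Pi$ and $y$. Superscripts on cluster quantities indicate the medium, while $S_A$ refers to the infinite lattice.

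**Lemma 3.** If $\|B\|\le bL^{-2}$ and $\Gamma\ge0$, then
$$\big\langle\|S^B_{\Pi_0}\delta_0-P_{\Pi_0}\chi S_A\delta_0\|^2\big\rangle\le C/\lambda ,$$
where $C$ does not depend on $\lambda$ or on a lower bound for $\Gamma$.

*Proof.* We make three comparisons.

*From the lattice to the cluster.* Let $\hat A=\mathbb T\setminus F$ and $\psi=G_A\delta_0$. On the cluster,
$$(G^0_{\hat A})^{-1}\chi\psi=\delta_0-[H_0,\chi]\psi .$$
The last vector is supported on open sites and involves $\psi$ only at open sites. Its norm is at most $C\|P_A\psi\|/L\le C/L$. Since $\|P_{\hat A}G^0_{\hat A}P_{\hat A}\|\le1/\gamma$,
$$\|S^0_{\hat A}\delta_0-\chi S_A\delta_0\|^2\le C/L^2\le C/\lambda .$$

*Closing the exterior of $\Lambda$, except for the probes.* The vector $P_{\Pi_0}S^0_{\hat A}\delta_0$ is a conditional mean of $S^0_{\Pi_0}\delta_0$, and both scattering matrices are unitary. Therefore
$$\big\langle\|S^0_{\Pi_0}\delta_0-P_{\Pi_0}S^0_{\hat A}\delta_0\|^2\big\rangle\le q:=\Big\langle\sum_{z\notin\Lambda}|(S^0_{\hat A})_{z0}|^2\Big\rangle .$$
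Translate the cluster by $-y$. The source becomes a uniform point $x\in Q_\ell$, and $\Pi\cup\{x\}$ has the law of $\Pi$ conditioned to contain $x$. With the open set $\Pi\cup(\mathbb T\setminus Q_{2\ell})$, this gives
$$p|Q_\ell|\,q=\Big\langle\sum_{x\in\Pi\cap Q_\ell}\ \sum_{z\notin Q_{2\ell}}|S^0_{zx}|^2\Big\rangle\le CL^{d-2}.$$
The inequality is Lemma 2, with $f$ falling linearly from one on $Q_\ell$ to zero outside $Q_{2\ell}$. Thus $q\le C/\lambda$.

*Adding the medium.* We have $S^B_\Pi-S^0_\Pi=-2i\gamma P_\Pi G^B_\Pi BG^0_\Pi P_\Pi$. By Eqs. (4) and (6), both $P_\Pi G^B_\Pi$ and $G^0_\Pi P_\Pi$ have mean squared Hilbert–Schmidt norm at most $N_c/\gamma^2$. The difference therefore has mean trace norm at most $2\|B\|N_c/\gamma$. Its operator norm is at most two. By translation invariance,
$$pN_c\big\langle\|(S^B_{\Pi_0}-S^0_{\Pi_0})\delta_0\|^2\big\rangle=\big\langle\|S^B_\Pi-S^0_\Pi\|_{\rm HS}^2\big\rangle\le4\|B\|N_c/\gamma .$$
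This error is also at most $C/\lambda$. ∎

### B. Closing the probes

Let $\Gamma>0$. Separating the origin from the other probes, write
$$S^B_{\Pi_0}=\begin{pmatrix}s_\Pi&u^{\top}\\u&Y\end{pmatrix},\qquad w=\operatorname{diag}(w_z)_{z\in\Pi\setminus0}.$$
Let $\psi=G^B_{\{0\}}\delta_0$, and put $\phi_z=(\xi_z-i\gamma)\psi_z$ for $z\in\Pi\setminus0$. The resolvent identity reads $\psi=G^B_{\Pi_0}(\delta_0+w\phi)$. Restricting it to $\Pi_0$ gives
$$\phi=u+Yw\phi,\qquad s=s_\Pi+u^\top w\phi .\tag{12}$$

The vector $\psi$ does not depend on $\Pi$. For $z\ne0$ it satisfies $\xi_z\psi_z=[(\omega-H_0-v-B)\psi]_z$, so that $\sum_{z\neq0}|\xi_z-i\gamma|^2|\psi_z|^2\le C\|\psi\|^2$. If $\Gamma\ge\theta L^{-2}$, averaging over $\Pi$ alone and using Eq. (5) gives
$$\langle\|\phi\|^2\rangle_\Pi\le Cp\|\psi\|^2\le C\lambda T/\theta .\tag{13}$$

The next lemma says that a thinly spread wave does not refocus on the origin. It expands $s$ in first-return amplitudes, as in Ref. [17].

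**Lemma 4.** Let $u=u'+u''$, with both parts independent of $w$. For every integer $n\ge1$,
$$\langle|s-s_\Pi|^2\rangle_w\le2n\,n!\,\|u'\|_\infty^2+2\|u''\|^2+\frac1n\langle\|\phi\|^2\rangle_w .$$

*Proof.* Since $\|Y\|<1$, we have $\phi=\sum_{k\ge0}(Yw)^ku$ and $s-s_\Pi=\sum_{k\ge0}u^\top w(Yw)^ku$. In each series the terms have different degrees in $w$, so they are orthogonal in mean square.

The scattering matrix is a contraction. Applying it to $(0,w(Yw)^kh)$ shows that, for any vector $h$,
$$|u^\top w(Yw)^kh|^2\le\|(Yw)^kh\|^2-\|(Yw)^{k+1}h\|^2 .\tag{14}$$
With $h=u$, the terms $k\ge n$ contribute at most $\langle\|(Yw)^nu\|^2\rangle_w$. These norms decrease with $k$, so this is at most $\langle\|\phi\|^2\rangle_w/n$.

For $k<n$, split the rightmost $u$ into $u'+u''$. By Eq. (14), the squares of the $u''$ terms sum to at most $\|u''\|^2$. The $u'$ term is
$$\sum_{z_0,\dots,z_k}u_{z_0}Y_{z_0z_1}\cdots Y_{z_{k-1}z_k}u'_{z_k}\;w_{z_0}\cdots w_{z_k}.$$
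Two paths interfere only if one is a reordering of the other, as noted in Ref. [14]. Each monomial thus collects at most $(k+1)!$ paths. By Cauchy–Schwarz, the mean square is at most
$$(k+1)!\sum_{z_0,\dots,z_k}|u_{z_0}|^2|Y_{z_0z_1}|^2\cdots|u'_{z_k}|^2\le(k+1)!\,\|u'\|_\infty^2 ,$$
because $u$ and the rows of $Y$ have norm at most one. Summing over $k<n$ proves the lemma. ∎

Now suppose $\Gamma\ge\theta L^{-2}$ with $\theta>0$ fixed. Choose $u'=P_{\Pi\setminus0}\chi S_A\delta_0$, which does not involve the phases of the probes. Lemma 3 gives
$$\langle\|u''\|^2\rangle+\langle|s_\Pi-(S_A)_{00}|^2\rangle\le C/\lambda .$$
For fixed $\lambda$ and $R$, the probability that $A\cap Q_R=\{0\}$ tends to one as $L\to\infty$. Since $R$ is arbitrary, Lemma 1 shows that $\|u'\|_\infty\to0$ and $(S_A)_{00}\to s^\infty$ in mean square. Lemma 4 and Eq. (13) then give
$$\limsup_{L\to\infty}\langle|s-s^\infty|^2\rangle\le\frac C\lambda+\frac{C\lambda}{\theta n}.\tag{15}$$
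Letting $n\to\infty$ and then $\lambda\to\infty$ shows that the left side is zero.

### C. Cells near van Hove points

Condition (3) allows $\Gamma(K)$ to be as small as $L^{-4}$ where the band velocity vanishes. For $0<\theta\le1$, replace $\Gamma$ by $\max(\Gamma,\theta L^{-2})$ and keep $\operatorname{Re}B$. Mark the resulting quantities by $\theta$.

Let $E_\theta$ project on the momenta with $\Gamma(K)<\theta L^{-2}$. By Eq. (3), there are none unless $b\theta>L^{-2}$, and their number is at most $C\theta^{d/2}N_c$. With all sites closed,
$$\partial_\theta G_\theta=-iL^{-2}G_\theta E_\theta G_\theta$$
except at finitely many $\theta$. Translation invariance, Eq. (4) and $\|\langle G_\theta\rangle\|\le1/\gamma$ give
$$\langle\|E_\theta G_\theta\delta_0\|^2\rangle=\frac{\operatorname{Tr}E_\theta\langle G_\theta G_\theta^\dagger\rangle}{N_c}\le\frac{L^2}{\theta}\,\frac{\operatorname{Tr}E_\theta}{\gamma N_c}.$$
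The same bound holds with $G_\theta^\dagger$ in place of $G_\theta$. Hence $\langle|\partial_\theta(G_\theta)_{00}|\rangle\le C\theta^{d/2-1}$. We integrate from zero and open the origin, which is an average over $\xi_0$. This yields
$$\langle|s-s_\theta|\rangle\le C\theta^{d/2}.\tag{16}$$

Equation (15) applies to $s_\theta$ for each fixed $\theta$. Hence $s\to s^\infty$ in probability under condition (3). Since $w_0s^\infty\ne1$ almost surely, Eq. (9) proves the first claim of Theorem 2.

### D. The geometric average

If $\rho_{\rm typ}=0$, Fatou's lemma for $-\ln T\ge0$ gives $\rho^c_{\rm typ}\to0$. Suppose then that $\rho_{\rm typ}>0$, so that $d\ge3$ and $\ln T^\infty$ is integrable. We must show that rare, very small values of $T$ do not spoil the average. We claim that, uniformly in $L$ and for small $\kappa>0$,
$$\mathbb P(T<\kappa^{18})\le2\,\mathbb P(T^\infty<2\kappa)+C\kappa .\tag{17}$$

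The row of $G_{\{0\}}^{-1}$ at the origin has bounded norm, so $\|G_{\{0\}}\delta_0\|\ge c$. Equations (3) and (5) give
$$T\ge cL^{-4}.\tag{18}$$
This proves Eq. (17) for $\kappa<L^{-2/3}$. Otherwise choose $\lambda=\kappa^{-3}$ and $\theta=\kappa^{12}$, and use the medium $B_\theta$ in Secs. V A and V B. Put $T_A=1-|(S_A)_{00}|^2$ and $T_\Pi=1-|s_\Pi|^2$.

1. By Eq. (11) and Jensen's inequality, $T_A$ is at least the conditional mean of $T^\infty$. The conditional Markov inequality gives $\mathbb P(T_A<\kappa)\le2\,\mathbb P(T^\infty<2\kappa)$.
2. By Lemma 3, $|T_\Pi-T_A|\le\kappa/2$ except with probability $C/(\lambda\kappa^2)=C\kappa$.
3. Equation (12) and $\|u\|^2\le T_\Pi$ give $T_\Pi\le T_\theta+2\sqrt{T_\Pi}\,\|\phi\|$, hence $T_\Pi\le2T_\theta+4\|\phi\|^2$. By Eq. (13), $\|\phi\|^2\le C\kappa^{-16}T_\theta$ except with probability $\kappa$. Outside the exceptional events so far, $T_\theta\ge c_1\kappa^{17}$ for a constant $c_1>0$.
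4. Since $d\ge3$, Eq. (16) gives $\langle|T-T_\theta|\rangle\le C\kappa^{18}$. So $|T-T_\theta|\le c_1\kappa^{17}/2$ except with probability $C\kappa$.

These steps prove Eq. (17). Its right side is integrable against $d\kappa/\kappa$, so $\ln T$ is uniformly integrable. Therefore $\langle\ln T\rangle\to\langle\ln T^\infty\rangle$, and Eq. (10) completes the proof of Theorem 2. ∎

## VI. Application to the self-consistent medium

### A. Size of the hybridization

Let $\bar\varepsilon(K)$ and $\sigma_K^2$ be the mean and variance of $\varepsilon(k)$ in the cell around $K$. Put $\zeta=\omega-\bar\varepsilon(K)-\Sigma(K)$. Then
$$B=\bar\varepsilon-\varepsilon+\zeta-\bar G^{-1},\qquad\bar\varepsilon-\varepsilon=O(L^{-2}).\tag{19}$$
Writing $k=K+\tilde k$, we find
$$\sigma_K^2=4t^2\sum_j\big[\sin^2K_j\operatorname{Var}(\sin\tilde k_j)+\cos^2K_j\operatorname{Var}(\cos\tilde k_j)\big].$$
This is comparable to $L^{-2}(\sum_j\sin^2K_j+L^{-2})$. For $\Sigma\in\mathcal K_a$, expansion in $\varepsilon(k)-\bar\varepsilon=O(1/L)$ gives
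$$\zeta-\bar G^{-1}=\sigma_K^2/\zeta+O(\sigma_K^2/L).$$
Here $\zeta$ is bounded and $\operatorname{Im}\zeta\ge a$. Thus every $\Sigma\in\mathcal K_a$ produces a medium obeying Eq. (3), with the same $b$.

### B. The denominator in the Ansatz

Let $G^{\rm o}$ and $\rho^{\rm o}$ denote $G$ and $\rho_{\rm av}$ with all sites open. They depend only on $v$, and $c\le\rho^{\rm o}\le1/(\pi\gamma)$.

**Lemma 5.** For $d\ge3$ and a medium obeying Eq. (3), $\mathbb P(|\rho_{\rm av}-\rho^{\rm o}|>L^{-1/8})$ decays faster than any power of $L$.

*Proof.* Let $h=\lceil L^{1/5}\rceil$, and call a site large if $|\xi_x|\ge h^{2/3}$. Except with probability $2N_ce^{-ch^{1/3}}$, every progression $\{x+2j\hat e_1:1\le j\le h\}$ contains at least two large sites. On this event we first show that
$$\|G_A\delta_z\|^2\le L^{5/2}\,T_z\qquad\text{for all }A\subset\mathbb T\text{ and }z\in A.\tag{20}$$

Put $\psi=G_A\delta_z$. By Eq. (5), the open sites other than $z$ carry weight at most $CT_z$. By the equation for $\psi$, the closed large sites carry weight at most $Ch^{-4/3}\|\psi\|^2$. Equations (3) and (5) also give $\sum_x|\psi_{x+2\hat e_1}-\psi_x|^2\le CL^2T_z$. Joining each $x$ to a large site other than $z$ in its progression, we obtain
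$$\|\psi\|^2\le Ch\big(T_z+h^{-4/3}\|\psi\|^2\big)+Ch^2L^2T_z .$$
For large $L$ this implies Eq. (20).

Now fix $v$ and close the sites one at a time in uniformly random order. Then $X=-\operatorname{Im}\operatorname{Tr}G_A$ is a martingale that runs from $\pi N_c\rho^{\rm o}\le N_c/\gamma$ to $\pi N_c\rho_{\rm av}$. Stop it as soon as $X>2N_c/\gamma$ or Eq. (20) fails for the current $A$.

Since $|(G_A^2)_{zz}|\le\|G_A\delta_z\|^2$, Eqs. (7), (8) and (20) bound the increments of the stopped martingale by $J=4\gamma L^{5/2}$. With $m$ sites open, the conditional variance of the next increment is at most
$$\frac{4\gamma^2}m\sum_{z\in A}\frac{\|G_A\delta_z\|^4}{T_z}\le\frac{4\gamma L^{5/2}X}m,$$
where we used Eq. (4). These variances sum to at most $\mathcal V=CL^{5/2}N_c\ln L$.

Freedman's inequality [18] bounds the probability that such a martingale ever deviates from its initial value by $r$ by $2\exp[-r^2/(2\mathcal V+2Jr)]$. For $r=N_cL^{-1/8}$, this is at most $2\exp(-cL^{1/4}/\ln L)$. Outside the two exceptional events the process is never stopped, and the lemma follows. ∎

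To use Lemma 5 in Eq. (1), we need two moment bounds.

First, $Z=iG(K,K)$ has positive real part, satisfies $|Z|\le CL^4$, and is analytic in each $\xi_x$ in the lower half-plane. For $0<\beta<1$, the Poisson formula gives $\langle Z^\beta\rangle_\xi=[iG^{\rm o}(K,K)]^\beta$. Taking real parts, as in Kolmogorov's inequality for conjugate functions, gives $\langle|Z|^\beta\rangle\le\gamma^{-\beta}/\cos(\pi\beta/2)$. With $\beta=0.99$, it follows that $\langle|G(K,K)|\rangle\le CL^{0.04}$.

Second, $\pi\rho_x\ge(\min\Gamma)\|G\delta_x\|^2\ge cL^{-4}/(1+\xi_x^2)$. Hence $\rho_{\rm av}^{-1}\le CN_cL^4(1+\min_x\xi_x^2)$, and the last factor has a bounded second moment.

Splitting the average according to Lemma 5, and using Cauchy–Schwarz on the exceptional event, we find
$$\Big\langle|G(K,K)|\,\Big|\frac1{\rho_{\rm av}}-\frac1{\rho^{\rm o}}\Big|\Big\rangle\le CL^{0.04-1/8}+o(1)\to0$$
uniformly in $K$. Moreover $\langle G(K,K)/\rho^{\rm o}\rangle=\langle G^{\rm o}(K,K)/\rho^{\rm o}\rangle$.

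The open cluster has the fixed damping $\gamma$. Removing $B$ changes $G^{\rm o}$ by $O(L^{-2})$ in norm, and the resulting Green's function decays exponentially, uniformly in $v$ and $L$ [8]. Thus $\langle G^{\rm o}(K,K)\rangle-g(K)\to0$ uniformly, and $\langle\rho^{\rm o}\rangle\to\bar\rho$. Changing one $v_x$ changes $\rho^{\rm o}$ by $O(1/N_c)$, so its variance is $O(1/N_c)$. We conclude that
$$\max_K\Big|\Big\langle\frac{G(K,K)}{\rho_{\rm av}}\Big\rangle-\frac{g(K)}{\bar\rho}\Big|\to0 .\tag{21}$$

### C. The metallic solution

We now prove Theorem 1(b). Since $\rho_{\rm typ}>0$, we have $d\ge3$. By Sec. VI A, Theorem 2 and Eq. (21), the limits (2) hold along every sequence of inputs in $\mathcal K_a$. They therefore hold uniformly. Consequently $\Sigma_{\rm new}$ is uniformly close to
$$\Sigma_*(K)=\omega-\varepsilon(K)-\frac{\bar\rho}{\rho_{\rm typ}\,g(K)} .$$
This function is bounded, and its imaginary part is negative and bounded away from zero. Choose $a$ so small that $\Sigma_*\in\mathcal K_{2a}$. The loop preserves evenness in $K$, because $G$ is symmetric. For large $L$ it therefore maps the compact convex set $\mathcal K_a$ into itself.

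At fixed $L$ the loop is continuous, by dominated convergence with Eq. (18) and the bound on $\rho_{\rm av}^{-1}$. Brouwer's theorem gives a fixed point. ∎

### D. Upper bound for all causal solutions

For Theorem 1(a) we assume only that $\operatorname{Im}\Sigma<0$. Call a momentum generic if no $\sin K_j$ vanishes. We first show that $B(K)=O(1/L)$ on compact sets of generic momenta, uniformly in $\Sigma$.

Let $D=L[\varepsilon(k)-\bar\varepsilon(K)]$, with $k$ uniform in the cell, and let $\Phi_L(z)$ be the mean of $(z-D)^{-1}$. Then
$$L(\zeta-\bar G^{-1})=z-1/\Phi_L(z),\qquad z=L\zeta .$$
Since $D$ is bounded and has mean zero, the right side is bounded for large $|z|$.

For bounded $z$, pass to a subsequence along which $K$ converges to a generic momentum. The variable $D$ is a sum of $d\ge2$ independent terms. Their densities have uniformly bounded variation and converge in $L^1$ to uniform densities on intervals. The density of $D$ is therefore uniformly Lipschitz and converges uniformly. So $\Phi_L$ converges uniformly on bounded subsets of the closed upper half-plane.

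The limit has no zero there. Its imaginary part is negative above the real axis and inside the support, and it is real and nonzero at the other real points. Thus $1/\Phi_L$ stays bounded, and Eq. (19) gives the claim.

Next, $G^{\rm o}$ converges entrywise to $(\omega+i\gamma-H_0-v)^{-1}$. To see this, approximate a column of the latter in $\ell^2$ by a vector whose Fourier transform is smooth and compactly supported in the generic momenta. The medium $B$ applied to its periodization tends to zero. The periodization therefore solves the cluster equation up to an arbitrarily small error, and $\|G^{\rm o}\|\le1/\gamma$.

Let $s_R^L$ be the cluster amplitude at the origin when only $Q_R\setminus0$ is closed. It is obtained from finitely many entries of $G^{\rm o}$ by Eq. (7), and the limiting denominators are almost surely nonzero. Hence $s_R^L\to s_R$ almost surely. Since $s_R^L$ is a conditional mean of $s$ and $\ln(1-|s|^2)$ is concave, Jensen's inequality and Fatou's lemma give
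$$\limsup_L\langle\ln T\rangle\le\limsup_L\langle\ln(1-|s_R^L|^2)\rangle\le\langle\ln(1-|s_R|^2)\rangle .$$
As $R\to\infty$, Fatou's lemma bounds the upper limit of the right side by $\langle\ln T^\infty\rangle$. Equation (10) and Sec. IV C complete the proof. ∎

## VII. Conclusions

For disorder with a Lorentzian component, the TMDCA converges to the exact typical density of states at every disorder strength and almost every frequency. The proof uses the hybridization that coarse-graining actually produces, and it assumes neither weak disorder nor a localization estimate. For the metallic solution, the whole distribution of the local density of states converges as well. In two dimensions the order parameter tends to zero, which removes the spurious metal of the single-site theory in the large cluster limit.

Theorems 1(a) and 2 do not use the form of $G_{\rm typ}$. They also show that a solution of Ansatz 1 of Ref. [4] has the exact limiting TDOS at $\omega$, provided its self energy there remains in some $\mathcal K_a$. We have proved the existence of such solutions only for Ansatz 2.

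Several questions remain open. The width $\gamma$ may be arbitrarily small but must be fixed, so pure box and binary disorder are not covered, nor are several bands or interactions. We obtain no rate in $L$. In the insulator we show that the order parameter tends to zero, not that it vanishes at finite $L$. In the metal we do not exclude additional solutions that leave every $\mathcal K_a$. Finally, we do not determine where the exact $\rho_{\rm typ}$ is positive in $d\ge3$.
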